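\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tc}{\mathcal{T}}

\title{A short proof that imaginary multiplicative chaos\\ has a positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $:e^{i\beta\Gamma}:$ be the imaginary multiplicative chaos of a nondegenerate log-correlated Gaussian field $\Gamma$. Aru, Jego and Junnila proved that, for every nonzero test function $f$, the density of $\int f :e^{i\beta\Gamma}:$ vanishes nowhere on $\C$. We give a short proof of this theorem by rotating the chaos on thin stripes and computing the winding number of $1+e^{is}+e^{it}$ along a triangle. The only probabilistic tools are second moments, Gaussian conditioning and the Cameron--Martin formula.
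\end{abstract}

\section{Introduction}

Let $U\subset\R^d$ be a domain and let $\Gamma$ be a centred Gaussian field on $U$ with covariance
\[
C(x,y)=\log\frac1{|x-y|}+g(x,y).
\]
As in \cite{AJJ22,AJJ24}, the function $g$ is symmetric, is bounded above, and lies in $H^{d+\kappa}_{\mathrm{loc}}(U\times U)\cap L^2(U\times U)$ for some $\kappa>0$. The field is assumed to be \emph{nondegenerate}, meaning that
\begin{equation}\label{E:nondeg}
w\in L^2(U) \text{ and } Cw=0 \quad\Longrightarrow\quad w=0,
\end{equation}
where $C$ also denotes the integral operator with kernel $C$. Fix $\beta\in(0,\sqrt d)$ and a standard mollifier $\phi_\eps$, and write $\Gamma_\eps=\Gamma*\phi_\eps$. If $f:U\to\C$ is bounded, measurable and compactly supported in $U$, then
\[
\mu_\eps(f):=\int_U f(x)\,e^{i\beta\Gamma_\eps(x)+\frac{\beta^2}{2}\E[\Gamma_\eps(x)^2]}\,dx
\]
converges in $L^2(\P)$ as $\eps\to0$ \cite{JSW}. The limit $\mu(f)$ is the imaginary chaos tested against $f$.

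For nonzero $f\in C_c(U,\C)$, the variable $\mu(f)$ has a Schwartz density $p_f$ on $\C$. This is \cite[Theorem~3.6]{AJJ22} for real $f$; for complex $f$ see \cite[proof of Theorem~3.2]{ABJJ}. Aru, Jego and Junnila \cite[Theorem~1]{AJJ24} showed that $p_f$ has no zeros. The purpose of this note is to give a simpler proof of their theorem, in the following slightly more general form.

\begin{theorem}\label{T:main}
Let $f:U\to\C$ be bounded, measurable and compactly supported in $U$, with $\int|f|>0$. Then for every $z_0\in\C$,
\begin{equation}\label{E:main}
\liminf_{r\to0^+}\ r^{-2}\,\P\big(|\mu(f)-z_0|<r\big)>0 .
\end{equation}
In particular, if $f\in C_c(U,\C)$ is nonzero, then the limit exists and is strictly positive, and $p_f>0$ on all of $\C$.
\end{theorem}

The second assertion follows from the first, since continuity of $p_f$ makes the left side of \eqref{E:main} a true limit, equal to $\pi p_f(z_0)$. This is our only use of the existence of a density: the proof of \eqref{E:main} takes nothing from \cite{AJJ22} or \cite{AJJ24}. It also covers the free field on the circle, which fails \eqref{E:nondeg}; see Section~\ref{SS:circle}.

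\medskip

The only earlier proof that we know of is that of \cite{AJJ24}. It solves an equation $\int fe^{i\beta a+t}=z_0$ with a smooth phase $a$, builds a local diffeomorphism from two Cameron--Martin directions, and shows that this diffeomorphism survives the addition of the rest of the field. For this it needs the decomposition of $\Gamma$ from \cite{AJJ22} into an almost $\star$-scale invariant field and a H\"older field, a description of the Cameron--Martin space, a support theorem for the chaos in a negative Sobolev space, and a proof that the field stays nondegenerate once three modes are removed. None of these steps is needed here.

We do keep three ideas from \cite{AJJ24}: to vary the field in two directions, to cancel the phase of $f$ by a shift, and to draw large values from the Wick normalisation. Deducing positivity of a density from finitely many Cameron--Martin directions is a classical method \cite{BL,AKS}. The nearest general statement is a criterion of Hirsch and Song \cite{HS} for smooth nondegenerate functionals, which uses subspaces of the same dimension as the target. Piecewise constant phases, smoothed and then corrected, appear in work on the Hobby--Rice theorem \cite{LL,Rut}, and thin stripes are the familiar way to approximate a constant weakly by indicator functions.

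\medskip

To reach points $z_0$ far from the origin we use the following fact. For smooth nonnegative test functions it follows from the tail bounds of Junnila, Saksman and Webb \cite[Theorem~1.4]{JSW}. We will give a direct proof.

\begin{proposition}\label{P:unbounded}
For $f$ as in Theorem~\ref{T:main} and every $R>0$, we have $\P\big(\big|\mu(|f|)\big|>R\big)>0$.
\end{proposition}

The rest of the introduction outlines the argument and collects the standard facts that it uses. Section~\ref{SS:deterministic} contains the winding number computation. Theorem~\ref{T:main} is deduced from Proposition~\ref{P:unbounded} in Section~\ref{SS:proofT}, and the proposition is proved in Section~\ref{SS:proofP}.

\subsection{High level strategy}

Put $Z=\mu(|f|)/3$.
\begin{itemize}[leftmargin=*]
\item Cut space into thin stripes, coloured periodically with three colours. Each colour contributes almost exactly $Z$ to $\mu(|f|)$. If we cancel the phase of $f$ and rotate two of the colours by angles $s$ and $t$, then $\mu(f)$ becomes approximately $Z(1+e^{is}+e^{it})$. By \eqref{E:nondeg}, Cameron--Martin shifts can imitate these rotations.
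\item With positive probability $|Z|$ is large and the error is small. A winding number then forces the shifted chaos to equal $z_0$ at some $(s,t)$.
\item A Lipschitz function of two variables that takes the value $z_0$ stays within $r$ of it on a disc of radius of order $r$. Averaging the Cameron--Martin formula over $(s,t)$ gives \eqref{E:main}.
\end{itemize}
Two features keep the proof short. We compare the shifted chaos with a multiple of the \emph{random} variable $Z$, so we never have to show that the chaos can be close to a deterministic function. And the last step needs only an upper bound on the derivative, so we never have to invert a map.

\subsection{Setup}\label{SS:setup}

Fix $f$ as in Theorem~\ref{T:main} and a compact set $K\subset U$ outside which $f$ vanishes. We write $\|\cdot\|_2$ for the norm of $L^2(K)$, and $c$ for constants that depend only on $C,\beta,f,K$ and the mollifier. By Sobolev embedding, $g$ is continuous on $U\times U$.

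\paragraph{Second moments.}
Let $v$ be bounded, measurable and zero outside $K$. The covariance $C_\eps$ of $\Gamma_\eps$ converges to $C$ off the diagonal, and for small $\eps$ it is at most $\log\frac1{|x-y|}+c$ on $K\times K$. Since $\E|\mu_\eps(v)|^2=\iint v(x)\overline{v(y)}e^{\beta^2C_\eps(x,y)}\,dx\,dy$ and $\beta^2<d$, dominated convergence gives the usual formula
\begin{equation}\label{E:second}
\E|\mu(v)|^2=\iint v(x)\overline{v(y)}\,e^{\beta^2C(x,y)}\,dx\,dy\le c\,\|v\|_2^2 .
\end{equation}
The inequality comes from $2|v(x)v(y)|\le|v(x)|^2+|v(y)|^2$, and it holds for $\mu_\eps$ as well, uniformly in small $\eps$.

\paragraph{Shifts.}
Let $\Tc$ be the space of real bounded measurable functions with compact support in $U$. For $\psi\in\Tc$, the pairing $\Gamma(\psi)$ is a centred Gaussian variable of variance $\langle\psi,C\psi\rangle$, and the function $C\psi$ is continuous on $U$. Moreover,
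\begin{equation}\label{E:dense}
\{C\psi|_K:\psi\in\Tc\}\text{ is dense in }L^2(K,\R).
\end{equation}
Indeed, if $w\in L^2(K,\R)$ is orthogonal to this space, then $\langle Cw,\psi\rangle=0$ for all $\psi\in\Tc$, so $w=0$ by \eqref{E:nondeg}.

Set $\rho_\psi=\exp\big(-\Gamma(\psi)-\frac12\langle\psi,C\psi\rangle\big)$. The Cameron--Martin formula says that $\Gamma+C\psi$ has the same law under $\rho_\psi\,d\P$ as $\Gamma$ has under $\P$. This shift turns $\mu_\eps(f)$ into $\mu_\eps(fe^{i\beta(C\psi)*\phi_\eps})$. The latter tends to $\mu(fe^{i\beta C\psi})$ in $L^2(\P)$, by the uniform version of \eqref{E:second}. Hence, for every Borel set $B\subset\C$,
\begin{equation}\label{E:CM}
\P(\mu(f)\in B)=\E\big[\rho_\psi\,\1\{\mu(fe^{i\beta C\psi})\in B\}\big].
\end{equation}

\paragraph{Two-parameter families.}
For a triple $a=(a_0,a_1,a_2)$ of real bounded measurable functions on $K$ and $(s,t)\in\R^2$, write $a_{s,t}=a_0+sa_1+ta_2$ and
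\[
\Phi_a(s,t)=\sum_{m,n\ge0}\frac{(is)^m(it)^n}{m!\,n!}\,\mu\big(fe^{ia_0}a_1^ma_2^n\big).
\]
By \eqref{E:second}, $\E|\mu(fe^{ia_0}a_1^ma_2^n)|\le c\|a_1\|_\infty^m\|a_2\|_\infty^n$. So almost surely the series converges absolutely on all of $\R^2$, and $\Phi_a$ is smooth. As $\mu$ is linear and satisfies \eqref{E:second}, for each fixed $(s,t)$ we have almost surely
\begin{equation}\label{E:Phi}
\Phi_a(s,t)=\mu(fe^{ia_{s,t}}),\qquad
\partial_s\Phi_a(s,t)=i\mu(fa_1e^{ia_{s,t}}),\qquad
\partial_t\Phi_a(s,t)=i\mu(fa_2e^{ia_{s,t}}).
\end{equation}

\section{Proofs}

\subsection{A deterministic result}\label{SS:deterministic}

Define
\[
T=\{(s,t):0\le s\le t\le2\pi\}\qquad\text{and}\qquad\Theta(s,t)=1+e^{is}+e^{it}.
\]

\begin{lemma}\label{L:winding}
Let $\zeta\in\C$ and let $F:T\to\C$ be continuous. If $|F-\zeta\Theta|<|\zeta|$ on $\partial T$, then $F$ has a zero in the interior of $T$.
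\end{lemma}

\begin{proof}
On the sides $s=0$, $t=2\pi$ and $s=t$ of the triangle, $\Theta$ traces the circles
\[
2+e^{it},\qquad 2+e^{is},\qquad 1+2e^{it}.
\]
All three stay at distance at least $1$ from the origin, and only the last one surrounds it. Thus $\Theta|_{\partial T}$ winds once around $0$, and $|F-\zeta\Theta|<|\zeta\Theta|$ on $\partial T$. The linear homotopy from $\zeta\Theta|_{\partial T}$ to $F|_{\partial T}$ therefore avoids $0$, so $F|_{\partial T}$ also avoids $0$ and winds once around it. Since $T$ is contractible, $F$ must vanish somewhere inside.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} assuming Proposition \ref{P:unbounded}}\label{SS:proofT}

Recall that $Z=\mu(|f|)/3$.

\begin{lemma}\label{L:approx}
For every $\eta>0$ there are $\psi_0,\psi_1,\psi_2\in\Tc$ such that the triple $a=(\beta C\psi_0,\beta C\psi_1,\beta C\psi_2)$ satisfies
\[
\E\sup_{\partial T}|\Phi_a-Z\Theta|<\eta .
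\]
\end{lemma}

\begin{proof}
\emph{Stripes.} For $N\ge1$ and $j\in\{0,1,2\}$, let
\[
D_j=\{x\in\R^d:\lfloor Nx_1\rfloor\equiv j \ (\mathrm{mod}\ 3)\},\qquad Z_j=\mu(|f|\1_{D_j}),\qquad w_j=\1_{D_j}-\tfrac13 .
\]
By \eqref{E:second},
\[
\E|Z_j-Z|^2=\iint w_j(x)w_j(y)\,k(x,y)\,dx\,dy,\qquad k(x,y)=|f(x)f(y)|\,e^{\beta^2C(x,y)} .
\]
This tends to $0$ as $N\to\infty$. Indeed, $w_j$ is a function of $x_1$ with period $3/N$ and mean zero, so the integral tends to $0$ when $k$ is replaced by the indicator of a box. As $|w_j|\le1$, the same holds by density for every kernel in $L^1(\R^{2d})$, and $k$ is such a kernel.

Now take $b=(-\arg f,\1_{D_1},\1_{D_2})$, where $\arg$ has values in $(-\pi,\pi]$ and $\arg0=0$. Then $fe^{ib_{s,t}}=|f|(\1_{D_0}+e^{is}\1_{D_1}+e^{it}\1_{D_2})$. By \eqref{E:Phi} and continuity, almost surely $\Phi_b(s,t)=Z_0+e^{is}Z_1+e^{it}Z_2$ for all $(s,t)$. We may therefore fix $N$ so that
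\begin{equation}\label{E:stripes}
\E\sup_{\partial T}|\Phi_b-Z\Theta|\le\sum_{j=0}^2\E|Z_j-Z|<\eta/2 .
\end{equation}

\emph{Approximation by shifts.} Given $\delta>0$, use \eqref{E:dense} to choose $a_j=\beta C\psi_j$ with $\sum_{j=0}^2\|a_j-b_j\|_2\le\delta$. For $(s,t)\in T$ we have
\[
\|e^{ia_{s,t}}-e^{ib_{s,t}}\|_2\le\|a_{s,t}-b_{s,t}\|_2\le2\pi\delta .
\]
For $j=1,2$, since $|b_j|\le1$, we also have
\[
\|a_je^{ia_{s,t}}-b_je^{ib_{s,t}}\|_2\le\|a_j-b_j\|_2+\|e^{ia_{s,t}}-e^{ib_{s,t}}\|_2\le(1+2\pi)\delta .
\]
By \eqref{E:second} and \eqref{E:Phi}, the difference $G=\Phi_a-\Phi_b$ thus satisfies $\E\big[|G|+|\partial_sG|+|\partial_tG|\big]\le c\delta$ at each point of $T$. Integrating along $\partial T$ with respect to arc length $\ell$, we get
\[
\E\sup_{\partial T}|G|\le\E|G(0,0)|+\int_{\partial T}\E\big[|\partial_sG|+|\partial_tG|\big]\,d\ell\le c\delta .
\]
For small $\delta$ this is less than $\eta/2$, and \eqref{E:stripes} completes the proof.
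\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, assuming Proposition \ref{P:unbounded}]
By Proposition~\ref{P:unbounded}, the number $\eta=\P(|Z|>|z_0|+1)$ is positive. Take $\psi_0,\psi_1,\psi_2$ and $a$ from Lemma~\ref{L:approx} for this $\eta$. Markov's inequality gives $\P(\sup_{\partial T}|\Phi_a-Z\Theta|\ge1)<\eta$, so the event
\[
\mathcal E=\big\{|Z|>|z_0|+1\big\}\cap\big\{\sup_{\partial T}|\Phi_a-Z\Theta|<1\big\}
\]
has positive probability. On $\mathcal E$, Lemma~\ref{L:winding} applies with $F=\Phi_a-z_0$ and $\zeta=Z$. Hence $\Phi_a$ takes the value $z_0$ at some interior point of $T$.

Let $\rho(s,t)=\rho_{\psi_0+s\psi_1+t\psi_2}$, which is a positive continuous random function of $(s,t)$. Apply \eqref{E:CM} to $\psi_0+s\psi_1+t\psi_2$ and integrate over $T$, whose area is $2\pi^2$. By \eqref{E:Phi} and Fubini's theorem,
\[
2\pi^2\,\P(|\mu(f)-z_0|<r)=\E[I_r],\qquad\text{where}\quad I_r=\int_T\rho(s,t)\,\1\{|\Phi_a(s,t)-z_0|<r\}\,ds\,dt .
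\]
Being smooth, $\Phi_a$ is Lipschitz on $T$ with some random constant $\Lambda\in(0,\infty)$. On $\mathcal E$, the set $\{|\Phi_a-z_0|<r\}\cap T$ therefore contains an open disc of radius $r/\Lambda$ for all small enough $r$. Fatou's lemma now gives
\[
\liminf_{r\to0^+}r^{-2}\,\E[I_r]\ \ge\ \E\Big[\1_{\mathcal E}\,\pi\Lambda^{-2}\min_T\rho\Big]>0,
\]
which is \eqref{E:main}.
\end{proof}

\subsection{Proof of Proposition \ref{P:unbounded}}\label{SS:proofP}

\begin{proof}[Proof of Proposition \ref{P:unbounded}]
Let $L>0$. Because of the logarithmic singularity of $C$, we can split $K$ into finitely many Borel sets $Q$ so small that $C\ge L$ on each $Q\times Q$. Choose $\psi_1,\dots,\psi_n\in\Tc$ such that the variables $A_k=\Gamma(\psi_k)$ form an orthonormal basis, in $L^2(\P)$, of the span of the variables $\Gamma(|f|\1_Q)$. Put $h_k=C\psi_k$ and $\sigma^2=\sum_kh_k^2$. With $m_Q=\int_Q|f|$, Parseval's identity and the Cauchy--Schwarz inequality give
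\[
Lm_Q^2\le\E\big[\Gamma(|f|\1_Q)^2\big]=\sum_{k=1}^n\Big(\int_Q|f|h_k\Big)^2\le m_Q\int_Q|f|\sigma^2 .
\]
Dividing by $m_Q$ when it is nonzero and summing over $Q$, we obtain $\int|f|\sigma^2\ge L\int|f|$.

The vector $A=(A_1,\dots,A_n)$ is standard Gaussian, and $\Gamma_\eps(x)-\sum_kA_k\,(h_k*\phi_\eps)(x)$ is independent of it, with variance $\E[\Gamma_\eps(x)^2]-\sum_k(h_k*\phi_\eps)(x)^2$. Conditioning $\mu_\eps(|f|)$ on $A$ and letting $\eps\to0$, we find
\[
\E\big[\mu(|f|)\,\big|\,A\big]=\Psi(A),\qquad\text{where}\quad\Psi(u)=\int|f|\,e^{i\beta\sum_ku_kh_k+\frac{\beta^2}{2}\sigma^2},\quad u\in\R^n .
\]
Suppose that $|\mu(|f|)|\le R$ almost surely. Then $|\Psi(A)|\le R$ almost surely. Since $\Psi$ is continuous and $A$ has full support, it follows that
\[
R\ge\Psi(0)=\int|f|\,e^{\frac{\beta^2}{2}\sigma^2}\ge\frac{\beta^2}{2}\int|f|\sigma^2\ge\frac{\beta^2L}{2}\int|f| .
\]
This is false for large $L$.
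\end{proof}

\subsection{GFF on the circle}\label{SS:circle}

Finally, let $\beta\in(0,1)$ and let $\Gamma$ be the field on the unit circle with covariance
\[
C(\theta,\theta')=-\log|e^{i\theta}-e^{i\theta'}|=\sum_{k\ge1}\frac{\cos k(\theta-\theta')}{k}.
\]
Here $C$ annihilates constants, so \eqref{E:nondeg} fails. The case $f\equiv1$ is treated in \cite{AJJ24} by a separate argument with Bessel functions. Our proof gives \eqref{E:main} for every bounded measurable $f$ with $\int|f|>0$, after one change.

Take $K$ to be the whole circle, with stripes in the variable $\theta\in[0,2\pi)$. Nondegeneracy was used only through \eqref{E:dense}. The functions $C\psi$ include all real trigonometric polynomials of mean zero, so they become dense in $L^2$ once constants are added. Lemma~\ref{L:approx} therefore holds for a triple of the form $a_j=a_j'+\gamma_j$, with $a_j'=\beta C\psi_j$ and $\gamma_j\in\R$. Writing $\gamma_{s,t}=\gamma_0+s\gamma_1+t\gamma_2$, we have $\Phi_a(s,t)=e^{i\gamma_{s,t}}\Phi_{a'}(s,t)$. On the event $\mathcal E$, Lemma~\ref{L:winding} applies to $F(s,t)=\Phi_a(s,t)-z_0e^{i\gamma_{s,t}}$, because the subtracted term still has modulus $|z_0|$. So $\Phi_{a'}$ takes the value $z_0$ in the interior of $T$, and the proof ends as before, with $a'$ in place of $a$.

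\end{document}
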